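\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ax}{Axiom}
\renewcommand{\theax}{\Roman{ax}}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\co}{conv}
\DeclareMathOperator{\supp}{supp}
\newcommand{\stein}{\mathrm{Stein}}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\BB}{\mathcal B}
\newcommand{\Aa}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\id}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\wn}{\omega^{\otimes n}}
\newcommand{\ev}[2]{\langle #1|#2|#1\rangle}
\newcommand{\leqt}[1]{\overset{\text{(#1)}}{\leq}}
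\newcommand{\eqt}[1]{\overset{\text{(#1)}}{=}}
\allowdisplaybreaks

\title{A doubly composite quantum Chernoff--Stein lemma\\ with finite-size bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lami computed the Stein exponent for two classical hypotheses that are both
composite and correlated. He assumed that the alternative is stable under local
noise, that the null hypothesis contains tensor powers and has stable types, and
that one of the two has a permutational symmetry. We prove this theorem for
quantum states, with a strong converse. We also remove the tensor-power and
type-stability axioms. When both hypotheses are closed under permutations, noise
stability of the alternative is enough to determine the optimal type II error at
every blocklength $n$ and every type I error, as a quantile of a relative entropy
function, up to $O(\sqrt{n\log n})$. For composite i.i.d.\ null hypotheses the
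correction is $O(\sqrt n)$, which is optimal. This includes the generalised
quantum Stein's lemma. The main tool is a non-commutative inequality of reverse
hypercontractive type, and no relation between different blocklengths is used.
Finally, we show that symmetry cannot be dropped in general, but that it can be
dropped when the null hypothesis is the ground space of a gapped frustration-free
Hamiltonian, or consists of the outputs of a memoryless channel with arbitrary
inputs.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The Chernoff--Stein lemma and its quantum counterpart~\cite{HP,ON} identify the
relative entropy as the best rate at which one i.i.d.\ source can be ruled out in
favour of another. Real sources are neither exactly known nor memoryless, so one
would like a similar statement for hypotheses that are sets of correlated states.
For an i.i.d.\ null hypothesis and a correlated alternative, this is the
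generalised quantum Stein's lemma (GQSL). It was formulated by Brand\~ao and
Plenio~\cite{BP} and, after a gap was found in their argument~\cite{gap}, proved
by Hayashi and Yamasaki~\cite{HY} and by Lami~\cite{GQSL}.

In the classical case, Lami~\cite{Lami} allowed \emph{both} hypotheses to be
composite and correlated. Apart from a symmetry condition, his theorem asks only
one thing of the alternative: that it be stable under independent noise on the
symbols. The proof counts strings in type classes and does not carry over to
quantum states. The quantum extensions obtained since then restrict the form of
at least one hypothesis. Those that allow a general correlated alternative also
require it to be closed under tensor products.

\subsection{Contribution}

We prove the quantum version of Lami's theorem and strengthen it in four ways. To
our knowledge, the first two are new even for probability distributions.

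First, the two axioms on the null hypothesis can be removed.
Theorem~\ref{thm:main} determines the optimal error for every blocklength and
every type I threshold, for an arbitrary permutation-closed null hypothesis. The
quantum form of Lami's formula follows in Theorem~\ref{thm:asym}. It holds with a
strong converse, under a weaker type-stability condition that is also necessary
(Proposition~\ref{prop:nec}).

Secondly, for composite i.i.d.\ null hypotheses we obtain a finite-size correction
of the optimal order $\sqrt{n\log(1/\e)}$ (Theorem~\ref{thm:iid}). In particular,
the GQSL holds with an $O(\sqrt n)$ correction, and the type I error decays
exponentially at all rates below the Stein exponent.

Thirdly, symmetry is not needed for null hypotheses defined by gapped local
constraints (Theorem~\ref{thm:gap}). Fourthly, the Stein exponent of \emph{any}
null hypothesis is stable under perturbations of sublinear Wasserstein size
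(Proposition~\ref{prop:W}). Examples~\ref{ex:noise} and~\ref{ex:sym} show that
neither noise stability nor symmetry can simply be deleted from the general
statement.

Section~\ref{sec:results} states the results, Section~\ref{sec:prelim} collects
the tools, Section~\ref{sec:proofs} contains the proofs, and
Section~\ref{sec:appl} gives applications and counterexamples.

\subsection{General setting}

Let $\HH$ be a finite-dimensional Hilbert space and $\D(\HH)$ its set of states.
The null and alternative hypotheses are sequences $\RR=(\RR_n)_n$ and
$\Ss=(\Ss_n)_n$ of non-empty subsets of $\D(\HH^{\otimes n})$. A test is an
operator $0\le T\le\id$, associated with accepting the null hypothesis. Its type I
and type II errors are
\[
\alpha(T):=\sup_{\rho\in\RR_n}\Tr\rho(\id-T),\qquad
\beta(T):=\sup_{\sigma\in\Ss_n}\Tr\sigma T .
\]
For $\e\in(0,1)$ we put $\beta_\e(\RR_n\|\Ss_n):=\min\{\beta(T):\alpha(T)\le\e\}$
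and
\[
\stein_\e(\RR\|\Ss):=\liminf_{n\to\infty}-\frac1n\log\beta_\e(\RR_n\|\Ss_n),\qquad
\stein(\RR\|\Ss):=\lim_{\e\to0^+}\stein_\e(\RR\|\Ss).
\]
Logarithms are natural, and $S(\rho)=-\Tr\rho\log\rho$. The relative entropy is
$D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$, and a set in either argument
means an infimum over that set. For $\omega\in\D(\HH)$ we write
\[
E_n(\omega):=D(\wn\|\co\Ss_n),\qquad
D^\infty(\omega\|\Ss):=\liminf_{n\to\infty}\frac1nE_n(\omega).
\]

\subsection{Prior results}\label{sec:prior}

The Brand\~ao--Plenio axioms require the sets $\Ss_n$ to be convex and closed, to
contain a full-rank state, and to be closed under tensor products, partial traces
and permutations.

\begin{enumerate}[label=(\Alph*)]
\item \emph{Lami's theorem}~\cite[Theorem~2]{Lami}. Let the hypotheses be
classical and obey Axioms~\ref{ax:noise}--\ref{ax:sym} below, with $\RR_1$ closed.
Suppose that $P\in\RR_1$ whenever there is a $K>0$ such that, for every $t>0$,
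\begin{equation}\label{eq:LamiIV}
\sup_{P_n\in\RR_n}\Pr_{X^n\sim P_n}\big\{\tfrac12\|P_{X^n}-P\|_1\le t\big\}\ge n^{-K}
\quad\text{for infinitely many }n,
\end{equation}
where $P_{X^n}$ is the type of $X^n$. Then
$\stein(\RR\|\Ss)=\inf_{P\in\RR_1}D^\infty(P\|\Ss)$.

\item \emph{I.i.d.\ null hypothesis.} The GQSL holds for closed convex
alternatives that contain a full-rank state and are closed under tensor
products~\cite{HY}. Another proof under these assumptions, which allows more
general null sequences, is in~\cite{SS}. Composite i.i.d.\ null hypotheses were
solved under the Brand\~ao--Plenio axioms in~\cite{LRT}, and mixed sources were
studied in~\cite{KY}.

\item \emph{Almost i.i.d.\ null hypothesis.} Mazzola, Sutter and Renner~\cite{MSR}
treated a sublinear number of defects under the Brand\~ao--Plenio axioms. Girardi,
Lee, Hayashi and Lami~\cite{GLHL} treated sources at sublinear Wasserstein
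distance from an i.i.d.\ one, for closed convex alternatives that are stable under
tensor products and single-site replacement. They also derived the exponent for
arbitrarily varying null hypotheses.

\item \emph{Correlated null hypothesis.} For null hypotheses such as the separable
states, the exponent is known when the alternative is i.i.d.~\cite{LBR}, composite
i.i.d.\ or arbitrarily varying~\cite{Sanov2}; see~\cite{FCCGH} for strong
converses. The doubly composite theorem of~\cite{FFF} needs an assumption on polar
sets that fails for separable states.

\item \emph{Finite blocklength.} The closest general estimate that we know is due
to Gao, Ji and Liu~\cite{GJL}. It applies also to channels, assumes analogues of
all the Brand\~ao--Plenio axioms, and has an overhead of order $n^{2/3}\log n$.
\end{enumerate}

Our results contain (A), as well as the GQSL and its composite i.i.d.\ version
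under the Brand\~ao--Plenio axioms. They do not contain the theorem of~\cite{HY},
because closure under tensor products does not imply noise stability.

\section{Main results}\label{sec:results}

\subsection{Axioms and quantum types}

For a state $\tau$ and $\delta\in[0,1]$, let
$\mathcal N_{\delta,\tau}(X):=(1-\delta)X+\delta(\Tr X)\tau$. The first three
axioms are the quantum transcriptions of conditions in~\cite{Lami}.

\begin{ax}[Noise stability]\label{ax:noise}
There is $\tau\in\D(\HH)$ such that every $\sigma\in\Ss_n$ is supported on
$(\supp\tau)^{\otimes n}$ and satisfies
$\mathcal N_{\delta,\tau}^{\otimes n}(\sigma)\in\Ss_n$ for all $\delta\in[0,1]$.
\end{ax}

\begin{ax}[Tensor powers]\label{ax:pow}
$\wn\in\RR_n$ for all $\omega\in\RR_1$ and all $n$.
\end{ax}

\begin{ax}[Symmetry]\label{ax:sym}
For each $n$, either every state in $\RR_n$ is permutation invariant, or $\Ss_n$
is closed under permutations.
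\end{ax}

The Brand\~ao--Plenio axioms imply Axiom~\ref{ax:noise}, since they allow any set
of copies to be replaced by a fixed full-rank state. Throughout, $\KK:=\supp\tau$,
$\Pi$ is the projector onto $\KK^{\otimes n}$, $c$ is the smallest non-zero
eigenvalue of $\tau$, and
\[
d:=\dim\KK,\qquad \kappa:=d/c,\qquad g_n:=(n+1)^{d^2}.
\]
Taking $\delta=1$ shows that $\tau^{\otimes n}\in\Ss_n$. Hence
$0\le E_n\le n\log(1/c)$ on $\D(\KK)$, while $E_n=\infty$ elsewhere.

The role of the type of a string will be played by the outcome of a pretty good
measurement. Let $\dd\omega$ be the Hilbert--Schmidt probability measure on
$\D(\KK)$, that is, the law of the marginal of a uniformly random pure state on
$\KK\otimes\KK$. For a Borel set $\BB\subseteq\D(\KK)$, put
\[
\Omega(\BB):=\int_\BB\wn\,\dd\omega,\qquad\Omega:=\Omega(\D(\KK)),\qquad
M(\BB):=\Omega^{-1/2}\,\Omega(\BB)\,\Omega^{-1/2},
\]
with the inverse taken on $\KK^{\otimes n}$. The \emph{type distribution} of
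$\rho\in\D(\HH^{\otimes n})$ is the measure $\mu_\rho(\BB):=\Tr\rho M(\BB)$. Its
total mass is $\Tr\rho\Pi$, which is $1$ if $\tau$ has full rank.
Lemma~\ref{lem:tomo} relates it to ordinary tomography. The set of
\emph{asymptotic types} of $\RR$ is
\[
\RR_\infty:=\Big\{\omega\in\D(\KK):\ \limsup_{n\to\infty}\sup_{\rho\in\RR_n}\mu_\rho(U)>0
\text{ for every open }U\subseteq\D(\KK)\text{ containing }\omega\Big\}.
\]

\begin{ax}[Weak type stability]\label{ax:type}
$\RR_\infty\subseteq\RR_1$.
\end{ax}

For classical hypotheses this follows from Lami's condition~\eqref{eq:LamiIV}; see
Corollary~\ref{cor:classical}.

\subsection{Main result: doubly composite quantum Chernoff--Stein lemma}

Define the worst-case $\e$-quantile of $E_n$ by
\[
q_{n,\e}:=\sup\Big\{\lambda\in\mathbb R:\ \sup_{\rho\in\RR_n}
\mu_\rho\{\omega:E_n(\omega)<\lambda\}\le\e\Big\}\in[0,\infty].
\]

\begin{thm}[Doubly composite quantum Chernoff--Stein lemma]\label{thm:main}
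Let $\Ss$ satisfy Axiom~\ref{ax:noise}. For $n\ge1$, $\e\in(0,1)$ and
$0<\eta<\min\{\e,1-\e\}$, set $L:=\log(9g_n/\eta^2)$ and
$\Delta:=7\kappa\sqrt{nL}+2L$.
\begin{enumerate}[label=(\alph*)]
\item If Axiom~\ref{ax:sym} holds, then
$-\log\beta_\e(\RR_n\|\Ss_n)\ge q_{n,\e-\eta}-\Delta$.
\item If $\RR_n$ is closed under permutations, then
$-\log\beta_\e(\RR_n\|\Ss_n)\le q_{n,\e+\eta}+\Delta$.
\end{enumerate}
\end{thm}

Both bounds apply to any set of permutation-invariant states, and to any two
permutation-closed hypotheses. We have $\Delta=O(\sqrt{n\log n})$ even when $\eta$
is inverse polynomial in $n$.

\begin{thm}[Stein exponent]\label{thm:asym}
Assume Axioms~\ref{ax:noise} and~\ref{ax:sym}. Then
\begin{equation}\label{eq:asym}
\stein(\RR\|\Ss)\ge\inf_{\omega\in\RR_\infty}D^\infty(\omega\|\Ss).
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item Equality holds if each $\RR_n$ is closed under permutations and $E_n/n$
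converges pointwise on $\D(\KK)$.
\item If instead Axioms~\ref{ax:pow} and~\ref{ax:type} hold, then
\begin{equation}\label{eq:formula}
\stein_\e(\RR\|\Ss)=\inf_{\omega\in\RR_1}D^\infty(\omega\|\Ss)\qquad\text{for all }\e\in(0,1).
\end{equation}
\end{enumerate}
\end{thm}

By Fekete's lemma, the convergence in (a) is automatic when $\Ss$ is closed under
tensor products. Part (b) is the quantum version of Lami's theorem, with a strong
converse.

\subsection{A key tool: a reverse hypercontractive inequality}

\begin{lemma}[Key lemma]\label{lem:key}
Let $\Lambda_\delta$ denote either $\mathcal N_{\delta,\tau}^{\otimes n}$ or its
adjoint, acting on operators on $\KK^{\otimes n}$. For every $\omega\in\D(\KK)$,
every non-zero $X\ge0$ on $\KK^{\otimes n}$, and every $s\in(0,1/2]$,
\begin{equation}\label{eq:key}
\frac1s\log\Tr\big[\wn X^s\big]\le\sup_{\delta\in(0,1]}\Tr\big[\wn\log\Lambda_\delta(X)\big]+4\kappa^2ns .
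\end{equation}
\end{lemma}

Jensen's inequality bounds a mean of $\log X$ by an exponential moment. The lemma
reverses this, at the price of adding noise. Applied to states it gives
achievability, and applied to tests it gives the strong converse.

For commuting operators, inequalities of this kind follow from reverse
hypercontractivity~\cite{MOS}. Liu, van Handel and Verd\'u~\cite{LvHV} used them
to prove $O(\sqrt n)$ converses, and Beigi, Datta and Rouz\'e~\cite{BDR} gave a
quantum version of that method. Our converse follows their scheme. The inequality
of~\cite{BDR} concerns norms weighted by powers of $\wn$, whereas~\eqref{eq:key}
involves the unweighted logarithm. This is what lets us reach the Umegaki relative
entropy in the achievability part.

\subsection{Sharp bounds for composite i.i.d.\ null hypotheses}

\begin{thm}\label{thm:iid}
Let $\Ss$ satisfy Axiom~\ref{ax:noise}. Let $\BB\subseteq\D(\KK)$ be non-empty,
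$\RR_n=\{\wn:\omega\in\BB\}$, and $E:=\inf_{\omega\in\BB}E_n(\omega)$. For all $n$
and all $\e\in(0,1)$,
\begin{align}
-\log\beta_\e(\RR_n\|\Ss_n)&\ge E-7\kappa\sqrt{n\log\tfrac1\e}-\log g_n,\label{eq:iidach}\\
-\log\beta_\e(\RR_n\|\Ss_n)&\le E+4\kappa\sqrt{n\log\tfrac1{1-\e}}+2\log\tfrac1{1-\e}.\label{eq:iidconv}
\end{align}
Moreover, for all $\omega\in\D(\KK)$, $\sigma\in\co\Ss_n$ and $s\in(0,1/4]$,
\begin{equation}\label{eq:renyi}
D_{1-s}(\wn\|\sigma):=-\frac1s\log\Tr\big[(\wn)^{1-s}\sigma^s\big]\ge E_n(\omega)-12\kappa^2ns .
\end{equation}
\end{thm}

No symmetry is assumed here. The square-root terms have the optimal order in $n$
and in $\e$, as Strassen's expansion~\cite{Strassen} shows already for two
classical i.i.d.\ sources. By~\eqref{eq:renyi}, the regularised Petz--R\'enyi
divergence from $\Ss$ tends to $D^\infty(\omega\|\Ss)$ at a linear rate as the
order increases to $1$.

\subsection{Null hypotheses without symmetry}

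\begin{Def}\label{def:gap}
We call $\RR$ \emph{locally gapped} if for each $n$ there are a finite-dimensional
ancilla $\Aa_n$ and an operator $H_n=\frac1m\sum_{j=1}^mh_j$ on
$\HH^{\otimes n}\otimes\Aa_n$, with $m$ arbitrary, such that:
\begin{enumerate}[label=(\alph*)]
\item $0\le h_j\le\id$, and $h_j$ acts only on $\Aa_n$ and on at most $\ell_n\ge1$
copies of $\HH$;
\item the spectrum of $H_n$ lies in $\{0\}\cup[\gamma_n,1]$, where
$\gamma_n\in(0,1]$ and $\ell_n/\sqrt{\gamma_n}=o(n)$;
\item $\RR_n$ is the set of marginals on $\HH^{\otimes n}$ of the states supported
on $\ker H_n$.
\end{enumerate}
\end{Def}

One example is the set of all outputs of the $n$-fold tensor power of a channel,
with arbitrary entangled inputs. If $V$ is a Stinespring isometry, take
$h_j=\id-VV^\dagger$ on the $j$th output and its environment, so that $\ell_n=1$
and $\gamma_n=1/n$. This covers arbitrarily varying sources with a finite base
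set. Another example is the ground space of a frustration-free Hamiltonian with
$O(n)$ terms of bounded norm and locality and a constant gap. This covers
injective matrix product states~\cite{FNW}.

\begin{thm}\label{thm:gap}
Let $\Ss$ satisfy Axiom~\ref{ax:noise} with a full-rank $\tau$, and let $\RR$ be
locally gapped. Then, for every $\e\in(0,1)$,
\[
-\log\beta_\e(\RR_n\|\Ss_n)=D(\RR_n\|\co\Ss_n)+o(n).
\]
\end{thm}

The condition $\ell_n/\sqrt{\gamma_n}=o(n)$ cannot be relaxed to $O(n)$; see
Example~\ref{ex:sym}.

\section{Preliminary considerations}\label{sec:prelim}

\subsection{Notation and standard facts}

Passing to $\co\Ss_n$ preserves $\beta(T)$ and the axioms, so in
Section~\ref{sec:proofs} we take $\Ss_n$ to be convex. Let $\Gamma_i$ be the map
$X\mapsto\tau_i\otimes\Tr_iX$, or its adjoint
$X\mapsto\id_i\otimes\Tr_i[\tau_iX]$, according to the choice of $\Lambda_\delta$
in Lemma~\ref{lem:key}. The $\Gamma_i$ are commuting, idempotent, completely
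positive maps, and
\[
\Lambda_\delta=\prod_{i=1}^n\big((1-\delta)\,\mathrm{id}+\delta\Gamma_i\big),\qquad
\Lambda_\delta\Lambda_{\delta'}=\Lambda_{\delta+\delta'-\delta\delta'} .
\]
If $X\ge0$ is non-zero and $\delta>0$, then
$\Lambda_\delta(X)\ge\delta^n\Gamma_1\cdots\Gamma_n(X)>0$. For $X\ge0$ on
$\KK^{\otimes n}$ we have
\begin{equation}\label{eq:sandwich}
X\le B_i(X):=d\,\id_i\otimes\Tr_iX\le\kappa\,\Gamma_i(X).
\end{equation}
The first inequality holds because $\frac1d\id_i\otimes\Tr_iX$ is the average of
the $d^2$ conjugates of $X$ by the Weyl operators on site $i$. The second holds
because $\tau\ge c\id$.

We use the following known facts.

\emph{Testing.} By the minimax theorem, for $\lambda\in\mathbb R$,
\begin{equation}\label{eq:theta}
\theta(\lambda):=\min_T\big\{\alpha(T)+e^\lambda\beta(T)\big\}
=\sup_{\rho\in\co\RR_n,\ \sigma\in\co\Ss_n}\big\{1-\Tr(\rho-e^\lambda\sigma)_+\big\}.
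\end{equation}
The inequality of Audenaert et al.~\cite{Chernoff} states that, for $s\in(0,1)$,
\begin{equation}\label{eq:aud}
1-\Tr(\rho-e^\lambda\sigma)_+\le e^{s\lambda}\Tr\rho^{1-s}\sigma^s .
\end{equation}

\emph{Relative entropy.} For $G>0$ and any test $T$, data processing gives
\begin{align}
D(\rho\|\sigma)&\ge\Tr\rho\log G-\log\Tr\sigma G,\label{eq:DV}\\
D(\rho\|\sigma)&\ge(\Tr\rho T)\log\frac1{\Tr\sigma T}-\log2.\label{eq:weak}
\end{align}

\emph{De Finetti reduction}~\cite{CKR}. Every permutation-invariant $X\ge0$ on
$\KK^{\otimes n}$ with $\Tr X\le1$ satisfies
\begin{equation}\label{eq:CKR}
X\le g_n\,\Omega .
\end{equation}
The operator $\Omega$ commutes with every $U^{\otimes n}$. By Schur--Weyl duality,
it therefore commutes with every permutation-invariant operator on
$\KK^{\otimes n}$.

\subsection{Two operator inequalities}

For $A>0$, Hermitian $G$ and $s\in[0,1)$, define
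\[
J_s(A;G):=\int_0^\infty u^s(A+u)^{-1}G(A+u)^{-1}\,\dd u,\qquad b_s:=\frac{\sin\pi s}{\pi}.
\]
The map $G\mapsto J_s(A;G)$ is linear and positive. By the usual integral
representations, $J_0(A;G)$ and $b_sJ_s(A;G)$ are the derivatives at $t=0$ of
$\log(A+tG)$ and $(A+tG)^s$, respectively. In particular, $J_0(A;A)=\id$ and
$b_sJ_s(A;A)=sA^s$.

\begin{lemma}\label{lem:op}
If $0<A\le B$ and $s\in(0,1)$, then
\[
(\log B-\log A)^2\le J_0(A;B),\qquad\big(B^{s/2}-A^{s/2}\big)^2\le b_{s/2}^2\,J_s(A;B).
\]
\end{lemma}

\begin{proof}
For $s\in[0,1)$ put
\[
W_s:=\int_0^\infty u^{s/2}\big[(A+u)^{-1}-(B+u)^{-1}\big]\dd u
=\int_0^\infty u^{s/2}(B+u)^{-1}(B-A)(A+u)^{-1}\dd u .
\]
Then $\log B-\log A=W_0$ and $B^{s/2}-A^{s/2}=b_{s/2}W_s$. Since $0\le B-A\le B$,
the Cauchy--Schwarz inequality gives, for all vectors $x,y$,
\[
|\langle y|W_s|x\rangle|^2\le\ev y{J_0(B;B-A)}\,\ev x{J_s(A;B-A)}\le\|y\|^2\,\ev x{J_s(A;B)} .
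\]
As $W_s$ is Hermitian, this means $W_s^2\le J_s(A;B)$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Symbol-by-symbol transport}

Fix $\omega\in\D(\KK)$ and a purification $\varphi\in\KK\otimes\KK'$, where
$\KK'\cong\KK$. Let $Q_i$ be the projector $\id-|\varphi\rangle\langle\varphi|$ on
the $i$th factor of $(\KK\otimes\KK')^{\otimes n}$, and let $N:=\sum_iQ_i$ count
the defects. The next lemma replaces the sites one at a time, as in Marton's
transport argument~\cite{Marton} and its quantum version~\cite{DMTL}. That noise
makes a logarithm insensitive to single sites is also the idea behind the
Wasserstein continuity bounds in~\cite{PW,DT,MSR}. Here we need a cost that is
quadratic in the displacement of each site.

\begin{lemma}[Transport lemma]\label{lem:transport}
For every $X>0$ on $\KK^{\otimes n}$, every $\delta\in(0,1/2]$, and every unit
vector $v\in(\KK\otimes\KK')^{\otimes n}$,
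\[
\ev v{\log X}\le\Tr\big[\wn\log\Lambda_\delta(X)\big]+2n\delta+\frac{4\kappa}\delta\ev vN .
\]
\end{lemma}

\begin{proof}
We first treat one site. Put
\[
X':=(1-\delta)X+\delta\Gamma_i(X),\qquad Y:=\log B_i(X')-\log X',\qquad\delta':=\frac\delta{1-\delta}.
\]
We have $\Gamma_i(X')=\Gamma_i(X)\le X'/\delta$. Hence~\eqref{eq:sandwich},
operator monotonicity of the logarithm, and Lemma~\ref{lem:op} give
\begin{equation}\label{eq:Y}
0\le Y\le\log\frac\kappa\delta,\qquad Y^2\le\kappa\,J_0\big(X';\Gamma_i(X)\big).
\end{equation}
Since $X-X'=\delta'(X'-\Gamma_i(X))$, operator concavity of the logarithm yields
\begin{equation}\label{eq:gain}
\log X\le\log X'+J_0(X';X-X')\le\log X'+\delta'-\frac{\delta'}\kappa Y^2 .
\end{equation}
Let $u,w$ be unit vectors on any extension of $\KK^{\otimes n}$ that have the same
marginal on the $n-1$ copies of $\KK$ other than the $i$th. With $h:=\|u-w\|$,
\begin{equation}\label{eq:onesite}
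\begin{aligned}
\ev u{\log X}&\leqt{i}\ev u{\log X'}+\delta'-\frac{\delta'}\kappa\|Yu\|^2\\
&\eqt{ii}\ev w{\log X'}+\ev wY-\ev uY+\delta'-\frac{\delta'}\kappa\|Yu\|^2\\
&\leqt{iii}\ev w{\log X'}+2h\|Yu\|+h^2\log\frac\kappa\delta+\delta'-\frac{\delta'}\kappa\|Yu\|^2\\
&\leqt{iv}\ev w{\log X'}+2\delta+\frac{2\kappa}\delta h^2 .
\end{aligned}
\end{equation}
Step (i) is~\eqref{eq:gain}. Step (ii) holds because $\log B_i(X')$ acts trivially
on site $i$, and so has the same expectation in $u$ and in $w$. For (iii), expand
$w=u+(w-u)$ and use~\eqref{eq:Y}. For (iv), maximise over $\|Yu\|$ and use
$\delta\le\delta'\le2\delta$ and $\log(\kappa/\delta)\le\kappa/\delta$.

Now append $n$ fresh copies of $\KK\otimes\KK'$ and set
$w_0:=v\otimes\varphi^{\otimes n}$. Let $w_i$ be obtained from $w_{i-1}$ by
swapping the $i$th original pair with the $i$th fresh pair. This swap fixes
$(\id-Q_i)v\otimes\varphi^{\otimes n}$ and sends $Q_iv\otimes\varphi^{\otimes n}$
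to a vector orthogonal to it. The swaps are commuting unitaries, so
$\|w_i-w_{i-1}\|^2=2\ev v{Q_i}$. Define $X_0:=X$ and
$X_i:=(1-\delta)X_{i-1}+\delta\Gamma_i(X_{i-1})$. By~\eqref{eq:onesite},
\[
\ev{w_{i-1}}{\log X_{i-1}}\le\ev{w_i}{\log X_i}+2\delta+\frac{4\kappa}\delta\ev v{Q_i}.
\]
Sum over $i$. We have $X_n=\Lambda_\delta(X)$, and the marginal of $w_n$ on the
original $\KK^{\otimes n}$ is $\wn$. The claim follows.
\end{proof}

As a first consequence we recover an equicontinuity property, known
from~\cite{MSR} under single-site replacement stability.

\begin{lemma}\label{lem:cont}
Under Axiom~\ref{ax:noise}, the functions $E_n/n$ are equicontinuous on $\D(\KK)$.
\end{lemma}

\begin{proof}
Put $f_n(\omega):=E_n(\omega)/n+S(\omega)=-\frac1n\sup_\sigma\Tr\wn\log\sigma$.
The supremum may be restricted to those $\sigma\in\Ss_n$ that are positive
definite on $\KK^{\otimes n}$, by mixing in a little of $\tau^{\otimes n}$. Let
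$\varphi,\varphi'$ purify distinct states $\omega,\omega'$, and put
$x:=(1-|\langle\varphi|\varphi'\rangle|^2)^{1/2}$. Apply
Lemma~\ref{lem:transport} with $X=\sigma$, $v=\varphi'^{\otimes n}$ and
$\delta=x/2$. Since $\ev vN=nx^2$, we get $f_n(\omega)\le f_n(\omega')+9\kappa x$.
The roles of $\omega$ and $\omega'$ can be exchanged. By Uhlmann's theorem, $x$
can be taken to vanish as $\omega'\to\omega$, and $S$ is continuous.
\end{proof}

\subsection{Proof of the key lemma}

The idea is to choose the noise level that maximises the left-hand side
of~\eqref{eq:key}. The first-order optimality condition then forces the tilted
vector to have few defects.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Denote the supremum in~\eqref{eq:key} by $m$. Fix $\delta_0\in(0,1)$. Among the
operators $\Lambda_\delta(X)$ with $\delta\in[\delta_0,1]$, let $A>0$ maximise
$Z:=\Tr\wn A^s$. Every $\Lambda_\delta(A)$ belongs to the same family. Hence the
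derivative of $\Tr\wn\Lambda_\delta(A)^s$ at $\delta=0$ is non-positive. The
derivative of $\Lambda_\delta(A)$ at $0$ is $\sum_i(\Gamma_i(A)-A)$, so this reads
\begin{equation}\label{eq:foc}
b_s\sum_{i=1}^n\Tr\big[\wn J_s(A;\Gamma_i(A))\big]\le nsZ .
\end{equation}
Consider the unit vector $v:=Z^{-1/2}A^{s/2}\varphi^{\otimes n}$. Then
\begin{align*}
\ev vN&\eqt{i}\frac1Z\sum_i\big\|Q_i\big(B_i(A)^{s/2}-A^{s/2}\big)\varphi^{\otimes n}\big\|^2\\
&\leqt{ii}\frac{\kappa\,b_{s/2}^2}Z\sum_i\Tr\big[\wn J_s(A;\Gamma_i(A))\big]\\
&\leqt{iii}\kappa ns\,\frac{b_{s/2}^2}{b_s}=\kappa ns\,\frac{\tan(\pi s/2)}{2\pi}\leqt{iv}\frac{\kappa ns^2}\pi .
\end{align*}
In (i), $B_i(A)$ acts trivially on the $i$th pair, so $Q_i$ annihilates
$B_i(A)^{s/2}\varphi^{\otimes n}$. In (ii) we dropped $Q_i$ and used
Lemma~\ref{lem:op} with~\eqref{eq:sandwich}. Step (iii) is~\eqref{eq:foc}, and
(iv) uses $\tan(\pi s/2)\le2s$ on $[0,1/2]$.

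The function $\zeta(t):=\log\Tr\wn A^t$ is convex and $\zeta(0)=0$. Therefore
$\zeta(s)/s\le\zeta'(s)=\ev v{\log A}$. Lemma~\ref{lem:transport} with $\delta=s$
now gives
\[
\frac1s\log\Tr\big[\wn\Lambda_{\delta_0}(X)^s\big]\le\frac1s\log Z
\le m+2ns+\frac4\pi\kappa^2ns\le m+4\kappa^2ns .
\]
Let $\delta_0\to0$ to conclude.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iid}}

All states involved are supported on $\KK^{\otimes n}$, so we may compress tests
to this space.

\emph{Converse.} Let $\omega\in\BB$, and let $T$ be a test with
$\Tr\wn T\ge e^{-L}$ for some $L>0$. Take $\Lambda_\delta$ to be the adjoint map.
Axiom~\ref{ax:noise} gives $\Tr\sigma\Lambda_\delta(T)\le\beta(T)$ for all
$\sigma\in\Ss_n$. By~\eqref{eq:DV},
\[
E_n(\omega)\ge\Tr\wn\log\Lambda_\delta(T)-\log\beta(T)\qquad\text{for all }\delta\in(0,1].
\]
Since $T^s\ge T$, Lemma~\ref{lem:key} implies
$-\log\beta(T)\le E_n(\omega)+4\kappa^2ns+L/s$. The choice
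$s=\min\{1/2,\sqrt{L/(4\kappa^2n)}\}$ gives
\begin{equation}\label{eq:conv}
-\log\beta(T)\le E_n(\omega)+4\kappa\sqrt{nL}+2L .
\end{equation}
Taking $e^{-L}=1-\e$ proves~\eqref{eq:iidconv}.

\emph{Achievability.} Let $s\in(0,1/4]$, $\sigma\in\Ss_n$ and $\omega\in\D(\KK)$.
By Axiom~\ref{ax:noise}, the supremum in~\eqref{eq:key} with $X=\sigma$ is at most
$-E_n(\omega)-nS(\omega)$. Hence
\begin{equation}\label{eq:m1}
\big(\Tr\wn\sigma^{2s}\big)^{1/2}\le\exp\big[-sE_n(\omega)-snS(\omega)+8\kappa^2ns^2\big].
\end{equation}
Next, $e^x\le1+x+\frac12x^2e^x$ for $x\ge0$, and $\sqrt p\log^2p\le4$ for
$p\in(0,1]$. These imply $\log\Tr\omega^{1-t}\le tS(\omega)+2dt^2$ for
$0\le t\le1/2$. As $d\le\kappa^2$, we get
\begin{equation}\label{eq:m2}
\big(\Tr(\wn)^{1-2s}\big)^{1/2}\le\exp\big[snS(\omega)+4\kappa^2ns^2\big].
\end{equation}
The operators $\wn$ span a real space of dimension at most
$\binom{n+d^2-1}n\le g_n$, and they have unit trace. By Carath\'eodory's theorem,
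any $\rho\in\co\RR_n$ can be written as $\sum_{j=1}^kp_j\omega_j^{\otimes n}$ with
$k\le g_n$, $p_j>0$ and $\omega_j\in\BB$. With inverses taken on supports,
\begin{equation}\label{eq:petz}
\begin{aligned}
\Tr\rho^{1-s}\sigma^s&=\sum_jp_j\Tr\big[\omega_j^{\otimes n}\rho^{-s}\sigma^s\big]\\
&\leqt{i}\sum_jp_j\big(\Tr\omega_j^{\otimes n}\rho^{-2s}\big)^{1/2}\big(\Tr\omega_j^{\otimes n}\sigma^{2s}\big)^{1/2}\\
&\leqt{ii}\sum_jp_j^{1-s}\big(\Tr(\omega_j^{\otimes n})^{1-2s}\big)^{1/2}\big(\Tr\omega_j^{\otimes n}\sigma^{2s}\big)^{1/2}\\
&\leqt{iii}k^s\exp\big[-sE+12\kappa^2ns^2\big].
\end{aligned}
\end{equation}
Step (i) is Cauchy--Schwarz. For (ii), use
$(\rho+u)^{-2s}\le(p_j\omega_j^{\otimes n}+u)^{-2s}$, take the trace against
$\omega_j^{\otimes n}$, and let $u\to0^+$. Step (iii) combines~\eqref{eq:m1},
\eqref{eq:m2} and $\sum_jp_j^{1-s}\le k^s$. The case $\BB=\{\omega\}$, $k=1$
is~\eqref{eq:renyi}.

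Put $L:=\log(1/\e)$ and $\lambda:=E-\log g_n-12\kappa^2ns-L/s$.
By~\eqref{eq:theta}, \eqref{eq:aud} and~\eqref{eq:petz}, we have
$\theta(\lambda)\le\e$. So some test has $\alpha(T)\le\e$ and
$\beta(T)\le e^{-\lambda}$. If $L\le3\kappa^2n/4$, the choice
$s=\sqrt{L/(12\kappa^2n)}$ is allowed, and it proves~\eqref{eq:iidach} because
$2\sqrt{12}<7$. Otherwise $7\kappa\sqrt{nL}>6\kappa^2n\ge E$,
and~\eqref{eq:iidach} is trivial.\qed

\subsection{From i.i.d.\ states to symmetric states}

The reduction~\eqref{eq:CKR} forgets which state one started from. The following
localised form keeps track of its type distribution.

\begin{lemma}\label{lem:transfer}
Let $X\ge0$ be a permutation-invariant operator on $\HH^{\otimes n}$ with
$\Tr X\le1$. For every test $T$ and every Borel set $\BB\subseteq\D(\KK)$,
\[
\sqrt{\Tr XT}\le\sqrt{\Tr X-\Tr XM(\BB)}+\sqrt{g_n\sup_{\omega\in\BB}\Tr\wn T},
\]
where an empty supremum is $0$.
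\end{lemma}

\begin{proof}
Write $M=M(\BB)$, so that $0\le M\le\Pi$. Since $\Omega$ commutes with
$\Omega(\BB)$, it commutes with $M$, and $\Omega M=\Omega(\BB)$.
Applying~\eqref{eq:CKR} to $\Pi X\Pi$ gives
\[
MXM\le g_n\Omega M^2\le g_n\Omega M=g_n\Omega(\BB).
\]
By the triangle inequality for the Hilbert--Schmidt norm,
\[
\big\|\sqrt T\sqrt X\big\|_2\le\big\|(\id-M)\sqrt X\big\|_2+\big\|\sqrt TM\sqrt X\big\|_2
\le\sqrt{\Tr X(\id-M)}+\sqrt{g_n\Tr\Omega(\BB)T}.
\]
Finally, $\dd\omega$ is a probability measure, so
$\Tr\Omega(\BB)T\le\sup_{\omega\in\BB}\Tr\wn T$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:asym}}

We write $\bar\rho$ for the average of $\rho$ over all permutations. Each $M(\BB)$
is permutation invariant, so $\mu_{\bar\rho}=\mu_\rho$. The level sets of $E_n$
are Borel by Lemma~\ref{lem:cont}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take $\lambda<q_{n,\e-\eta}$ and
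$\BB:=\{\omega\in\D(\KK):E_n(\omega)\ge\lambda\}$. By~\eqref{eq:iidach} with type
I error $e^{-L}$, there is a test $0\le T_0\le\Pi$ such that
\[
\sup_{\omega\in\BB}\Tr\wn(\Pi-T_0)\le e^{-L},\qquad\beta(T_0)\le e^{-\lambda+\Delta}.
\]
(If $\BB$ is empty, take $T_0=0$.) If $\Ss_n$ is closed under permutations, we
average $T_0$ over permutations, which preserves both bounds. Set
$T:=T_0+\id-\Pi$, so that $\beta(T)=\beta(T_0)$.

Let $\rho\in\RR_n$. By Axiom~\ref{ax:sym}, either $\rho$ or $T$ is permutation
invariant, so $\Tr\rho(\id-T)=\Tr\bar\rho(\Pi-T_0)$. Lemma~\ref{lem:transfer} with
$X=\Pi\bar\rho\Pi$ gives
\[
\sqrt{\Tr\rho(\id-T)}\le\sqrt{\mu_\rho\{E_n<\lambda\}}+\sqrt{g_ne^{-L}}\le\sqrt{\e-\eta}+\frac\eta3\le\sqrt\e .
\]
Thus $\alpha(T)\le\e$. Letting $\lambda$ increase to $q_{n,\e-\eta}$ proves (a).

(b) We may assume $q_{n,\e+\eta}<\infty$. Take $\lambda>q_{n,\e+\eta}$ and
$\BB:=\{E_n<\lambda\}$. Some $\rho\in\RR_n$ has $\mu_\rho(\BB)>\e+\eta$, and
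$\bar\rho\in\co\RR_n$ by assumption. If $\alpha(T)\le\e$, then
Lemma~\ref{lem:transfer} with $X=\bar\rho$ gives
\[
\sqrt{g_n\sup_{\omega\in\BB}\Tr\wn T}\ge\sqrt{1-\e}-\sqrt{1-\e-\eta}\ge\frac\eta2 .
\]
So some $\omega\in\BB$ has $\Tr\wn T\ge e^{-L}$. By~\eqref{eq:conv},
$-\log\beta(T)\le\lambda+\Delta$. Let $\lambda$ decrease to $q_{n,\e+\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $\lambda$ be smaller than the right-hand side of~\eqref{eq:asym}. By
Lemma~\ref{lem:cont}, each $\omega\in\RR_\infty$ has an open neighbourhood on
which $E_n\ge n\lambda$ for all large $n$. Each $\omega\in\D(\KK)\setminus\RR_\infty$
has an open neighbourhood $U$ with $\sup_{\rho\in\RR_n}\mu_\rho(U)\to0$. Finitely
many of these neighbourhoods cover $\D(\KK)$, so
$\sup_{\rho\in\RR_n}\mu_\rho\{E_n<n\lambda\}\to0$. Hence, for each $\e<1/2$, we
have $q_{n,\e/2}\ge n\lambda$ for all large $n$. Theorem~\ref{thm:main}(a) with
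$\eta=\e/2$ proves~\eqref{eq:asym}.

For (a), let $\omega\in\RR_\infty$ and $\lambda>\lim_nE_n(\omega)/n$. There is an
open neighbourhood $U$ of $\omega$ on which $E_n<n\lambda$ for all large $n$.
There is also an $\e_0\in(0,1)$ such that $\sup_{\rho\in\RR_n}\mu_\rho(U)>\e_0$
for infinitely many $n$. Thus $q_{n,\e_0}\le n\lambda$ infinitely often.
Theorem~\ref{thm:main}(b) with $\e=\e_0/2$ and $\eta=\e_0/4$ gives
$\stein(\RR\|\Ss)\le\stein_{\e_0/2}(\RR\|\Ss)\le\lambda$.

For (b), the lower bound follows from $\stein_\e\ge\stein$, \eqref{eq:asym} and
Axiom~\ref{ax:type}. For the upper bound, let $\omega\in\RR_1\cap\D(\KK)$. By
Axiom~\ref{ax:pow}, every admissible test accepts $\wn$ with probability at least
$1-\e$. So~\eqref{eq:conv} gives $\stein_\e(\RR\|\Ss)\le D^\infty(\omega\|\Ss)$.
For the other states in $\RR_1$ the right-hand side is infinite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

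Here $\KK=\HH$, $\RR_n$ is convex, and
$\Lambda_\delta=\mathcal N_{\delta,\tau}^{\otimes n}$. We use the Chebyshev
approximation of a ground-space projector, familiar from area laws~\cite{AKLV}.
The splitting of a purification in the first step, and the idea of paying for
local operators with noise, have close analogues in~\cite{GJL}.

\begin{lemma}\label{lem:amp}
Under the assumptions of Theorem~\ref{thm:gap}, fix $a,\eta\in(0,1)$. There is a
sequence $r_n=o(n)$ with the following property, for all large $n$ and all
$\lambda$. If $\theta(\lambda)>a$, then there are $\tilde\rho\in\RR_n$,
$\sigma'\in\Ss_n$ and a state $\rho'$ such that
\[
\tfrac12\|\rho'-\tilde\rho\|_1\le\eta,\qquad\rho'\le e^{\lambda+r_n}\sigma' .
\]
\end{lemma}

\begin{proof}
We drop the index $n$ from $H,\ell,\gamma,\Aa$. By~\eqref{eq:theta}, there are
$\rho\in\RR_n$ and $\sigma\in\Ss_n$ such that $A:=e^\lambda\sigma$ and
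$C:=(\rho-A)_+$ satisfy $\Tr C\le1-a$. Note that $\rho\le G:=A+C$. After enlarging
$\Aa$ by a factor on which $H$ acts trivially, we can purify $\rho$ by a unit
vector $\Psi\in\ker H$. Write $\Psi=\psi+\chi$, where $\psi:=AG^{-1}\Psi$ and
$\chi:=CG^{-1}\Psi$, with the inverse taken on the support. Then
\[
\Tr_\Aa|\psi\rangle\langle\psi|\le AG^{-1}A\le e^\lambda\sigma,\qquad
\|\chi\|^2\le\Tr CG^{-1}C\le1-a .
\]
If $P$ projects onto $\ker H$, it follows that $\|\psi\|\le2$ and
$\|P\psi\|\ge1-\sqrt{1-a}\ge a/2$.

Let $\mathsf T_k$ be the Chebyshev polynomial of degree
$k:=\lceil\gamma^{-1/2}\log_2(8/(a\eta))\rceil$, and put
\[
p(x):=\mathsf T_k(1+\gamma-2x)\big/\mathsf T_k(1+\gamma).
\]
Then $p(0)=1$. Since
$\mathsf T_k(1+\gamma)\ge\frac12(1+\sqrt\gamma)^k\ge\frac122^{k\sqrt\gamma}$, we
have $|p|\le a\eta/4$ on $[\gamma,1]$. The recursion
$\mathsf T_{j+1}(y)=2y\mathsf T_j(y)-\mathsf T_{j-1}(y)$ shows that the absolute
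values of the coefficients of $p$ sum to at most $9^k$.

The vector $v:=p(H)\psi$ equals $P\psi$ plus an orthogonal vector of norm at most
$a\eta/2$. Let $\rho'$ and $\tilde\rho$ be the marginals on $\HH^{\otimes n}$ of
the normalised vectors $v$ and $P\psi$. Then $\tilde\rho\in\RR_n$ and
$\frac12\|\rho'-\tilde\rho\|_1\le\eta$.

Expanding the powers of $H$ gives $p(H)=\sum_wz_wO_w$ with $\sum_w|z_w|\le9^k$.
Each $O_w$ is a contraction that acts on $\Aa$ and on a set $I_w$ of at most
$r:=k\ell$ copies of $\HH$. We have $r=o(n)$, so $\delta:=r/n\le1/2$ for large
$n$. For $I=I_w$,
\[
\Tr_\Aa O_w|\psi\rangle\langle\psi|O_w^\dagger
\leqt{i}e^\lambda\kappa^{|I|}\,\tau^{\otimes I}\otimes\Tr_I\sigma
\leqt{ii}e^\lambda(\kappa/\delta)^r(1-\delta)^{-n}\Lambda_\delta(\sigma).
\]
In (i) we applied~\eqref{eq:sandwich} at each site of $I$, and noted that a
contraction on $I$ and $\Aa$ can only decrease the partial trace over these
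systems. In (ii) we kept one term in the expansion of $\Lambda_\delta$. By
Cauchy--Schwarz,
$|v\rangle\langle v|\le9^k\sum_w|z_w|O_w|\psi\rangle\langle\psi|O_w^\dagger$.
Therefore
\[
\rho'\le\frac4{a^2}\,81^k\Big(\frac{\kappa n}r\Big)^re^{2r}\,e^\lambda\Lambda_\delta(\sigma).
\]
The prefactor of $e^\lambda\Lambda_\delta(\sigma)$ is $e^{o(n)}$, and
$\sigma':=\Lambda_\delta(\sigma)\in\Ss_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Write $D_n:=D(\RR_n\|\Ss_n)\le n\log(1/c)$ and
$\beta_\e:=\beta_\e(\RR_n\|\Ss_n)$. Note that $\beta_\e\ge(1-\e)c^n>0$.

First take $\lambda=-\log\beta_\e$. Every test has $\alpha(T)>\e$ or
$e^\lambda\beta(T)\ge1$, so $\theta(\lambda)\ge\e$. Apply Lemma~\ref{lem:amp} with
$a=\e/2$ and any $\eta$, and put
$\sigma'':=\frac12(\sigma'+\tau^{\otimes n})\in\Ss_n$. Then
$D(\rho'\|\sigma'')\le\lambda+r_n+\log2$ and
$0\le-\log\sigma''\le n\log(1/c)+\log2$. Fannes' inequality in the form
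of~\cite{Aud} gives $|S(\rho')-S(\tilde\rho)|\le\eta n\log d+\log2$. Hence
\[
D_n\le D(\tilde\rho\|\sigma'')\le-\log\beta_\e+r_n+\eta n\log\kappa+3\log2 .
\]
As $\eta$ is arbitrary, $D_n\le-\log\beta_\e+o(n)$.

Next fix $a\in(0,1/2)$ and take $\lambda=(D_n+\log2)/(1-2a)$. By~\eqref{eq:weak},
every test with $\alpha(T)\le2a$ has $e^\lambda\beta(T)\ge1$. So
$\theta(\lambda)\ge2a>a$. Apply Lemma~\ref{lem:amp} with $\eta=(1-\e)/2$. Every
test with $\alpha(T)\le\e$ then satisfies
\[
e^{\lambda+r_n}\beta(T)\ge\Tr\rho'T\ge1-\e-\eta=\eta .
\]
Thus $-\log\beta_\e\le D_n/(1-2a)+o(n)$. As $a$ is arbitrary and $D_n=O(n)$, this
completes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Verifying type stability}

Let $(F_y)_y$ be an informationally complete POVM on $\HH$ with finitely many
outcomes. Choose Hermitian operators $G_y$ with $\sum_y(\Tr F_yX)G_y=X$ for all
$X$. Measuring each copy gives outcomes $y_1,\dots,y_n$ and the estimate
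$\hat\omega:=\frac1n\sum_iG_{y_i}$.

\begin{lemma}\label{lem:tomo}
Let $\omega\in\D(\KK)$, $t>0$, and $U:=\{\omega'\in\D(\KK):\|\omega'-\omega\|_1<t\}$.
Then, uniformly in $\rho\in\D(\HH^{\otimes n})$,
\[
\mu_\rho(U)\le\Pr\nolimits_\rho\{\|\hat\omega-\omega\|_1\le2t\}+o(1).
\]
Moreover, $\mu_{\wn}(U)\to1$.
\end{lemma}

\begin{proof}
The event $\|\hat\omega-\omega\|_1>2t$ defines a permutation-invariant test. By
Hoeffding's inequality, its probability under $\omega'^{\otimes n}$ is
exponentially small, uniformly in $\omega'\in U$. Lemma~\ref{lem:transfer} with
$X=\bar\rho$ and $\BB=U$ gives the first claim. For the second, apply that lemma
to $X=\wn$, $\BB=\D(\KK)\setminus U$, and the event
$\|\hat\omega-\omega\|_1\le t/2$.
\end{proof}

\begin{cor}\label{cor:classical}
Under the assumptions of Lami's theorem, stated in Section~\ref{sec:prior}(A), the
formula~\eqref{eq:formula} holds for every $\e\in(0,1)$. It is enough to assume
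that $P\in\RR_1$ whenever the left-hand side of~\eqref{eq:LamiIV} has a positive
upper limit for every $t>0$. Closedness of $\RR_1$ is not needed.
\end{cor}

\begin{proof}
View distributions as diagonal states. This changes neither $\beta_\e$ nor the
relative entropies. Given the string $x^n$, the outcomes $y_i$ are independent and
$\hat\omega$ has mean $P_{x^n}$. So $\|\hat\omega-P_{X^n}\|_1\to0$ in probability,
uniformly over all sources. If $\omega\in\RR_\infty$, Lemma~\ref{lem:tomo} gives
\[
\limsup_n\sup_{P_n\in\RR_n}\Pr\{\|P_{X^n}-\omega\|_1\le3t\}>0\qquad\text{for all }t>0 .
\]
Hence $\omega$ is diagonal and belongs to $\RR_1$. This is Axiom~\ref{ax:type}, so
Theorem~\ref{thm:asym}(b) applies.
\end{proof}

The next corollary allows the separable or stabiliser states on \emph{both} sides
of the test. Its proof uses compatible measurements, as
in~\cite{Piani,Lami,Sanov2}.

\begin{cor}\label{cor:sep}
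Let $\RR_n$ be one of the following:
\begin{itemize}
\item the states separable across $A^n:B^n$, where $\HH=\HH_A\otimes\HH_B$;
\item the mixtures of stabiliser states, where $\HH$ is a register of qubits;
\item the mixtures of products $\omega_1\otimes\dots\otimes\omega_n$, with all
$\omega_i$ in a fixed compact set.
\end{itemize}
If $\Ss$ satisfies Axiom~\ref{ax:noise} and is closed under permutations, then
$\stein_\e(\RR\|\Ss)=\inf_{\omega\in\RR_1}D^\infty(\omega\|\Ss)$ for all
$\e\in(0,1)$.
\end{cor}

\begin{proof}
Axioms~\ref{ax:pow} and~\ref{ax:sym} are clear. As $(F_y)_y$, take respectively a
product of two local informationally complete POVMs, a uniformly random Pauli
measurement, or any informationally complete POVM. In each case the state $\xi_i$
of copy $i$, conditioned on $y_1,\dots,y_{i-1}$, lies in the compact convex set
$\RR_1$. The operators $G_{y_i}-\xi_i$ are bounded martingale differences. By
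Azuma's inequality, the distance from $\hat\omega$ to $\RR_1$ tends to $0$ in
probability, uniformly over $\RR_n$. Lemma~\ref{lem:tomo} then gives
Axiom~\ref{ax:type}, and Theorem~\ref{thm:asym}(b) applies.
\end{proof}

\subsection{Mixed sources at a fixed error}

Without Axioms~\ref{ax:pow} and~\ref{ax:type}, the exponent can depend on $\e$.
Theorem~\ref{thm:main} determines this dependence, for instance for the mixed
sources considered in~\cite{KY}.

\begin{cor}
Let $\RR_n=\{\int\wn\,\dd\nu(\omega)\}$ for a probability measure $\nu$ on
$\D(\HH)$. Let $\Ss$ satisfy Axiom~\ref{ax:noise} with a full-rank $\tau$, and
suppose that $E_n/n$ converges pointwise. Put
$q(\e):=\sup\{\lambda:\nu\{D^\infty(\cdot\|\Ss)<\lambda\}\le\e\}$. Then
$\stein_\e(\RR\|\Ss)=q(\e)$ at every continuity point of $q$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:tomo} and dominated convergence, the type distributions converge
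weakly to $\nu$. By Lemma~\ref{lem:cont}, $E_n/n$ converges uniformly to the
continuous function $D^\infty(\cdot\|\Ss)$. So the laws of $E_n/n$ converge
weakly, and $q_{n,\e'}/n\to q(\e')$ at every continuity point $\e'$ of $q$. Apply
Theorem~\ref{thm:main}, and let $\eta\to0$ with $\e\pm\eta$ continuity points.
\end{proof}

\subsection{Wasserstein perturbations of the null hypothesis}

The quantum Wasserstein distance $\|\rho-\rho'\|_{W_1}$ of~\cite{DMTL} is the
least $\sum_it_i$ such that $\rho-\rho'=\sum_it_i(\xi^{(i)}-\zeta^{(i)})$, where
$t_i\ge0$ and $\xi^{(i)},\zeta^{(i)}$ are states with
$\Tr_i\xi^{(i)}=\Tr_i\zeta^{(i)}$.

\begin{prop}\label{prop:W}
Let $\Ss$ satisfy Axiom~\ref{ax:noise} with a full-rank $\tau$. Let $\RR,\RR'$ be
any null hypotheses with
$\sup_{\rho'\in\RR'_n}\inf_{\rho\in\co\RR_n}\|\rho-\rho'\|_{W_1}=o(n)$. Then
$\stein(\RR'\|\Ss)\ge\stein(\RR\|\Ss)$.
\end{prop}

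\begin{proof}
Fix $\delta\in(0,1/9)$, and choose $\e\le1/2$ with
$\e\log(2/(c\delta))\le\delta/2$. Let $T$ attain $\beta_\e(\RR_n\|\Ss_n)$. With
$\Lambda_\delta$ the adjoint map, put $X:=\Lambda_\delta(T)\le\id$ and
$G:=-\log X\ge0$. Keeping two terms in the expansion of $\Lambda_\delta$ gives
$X\ge(1-\delta)^nT+\frac12(c\delta)^n\id$. Operator monotonicity of the logarithm,
followed by convexity of $-\log$ on the spectrum of $T$, yields
\[
G\le2n\delta+n\log\frac2{c\delta}\,(\id-T).
\]
So $\Tr\rho G\le\frac52n\delta$ for all $\rho\in\co\RR_n$. As in~\eqref{eq:Y}, we
have $0\le G+\log B_i(X)\le\log(\kappa/\delta)$ for each $i$. Hence
$|\Tr(\rho-\rho')G|\le\log(\kappa/\delta)\|\rho-\rho'\|_{W_1}$, and
$\Tr\rho'G\le3n\delta$ for all $\rho'\in\RR'_n$ once $n$ is large.

Let $T'$ be the spectral projector $\{G\le n\sqrt\delta\}$. By Markov's
inequality, its type I error on $\RR'_n$ is at most $3\sqrt\delta$. Also
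$T'\le e^{n\sqrt\delta}X$ and $\beta(X)\le\beta(T)$. Thus
$\stein_{3\sqrt\delta}(\RR'\|\Ss)\ge\stein(\RR\|\Ss)-\sqrt\delta$. Let
$\delta\to0$.
\end{proof}

Take $\RR_n=\{\wn\}$, apply the proposition in both directions, and use
Theorem~\ref{thm:iid}. We find that every null hypothesis uniformly within
Wasserstein distance $o(n)$ of $\wn$ has Stein exponent $D^\infty(\omega\|\Ss)$.
This is the exponent found in~\cite{GLHL}, now without closure under tensor
products.

\subsection{Necessity of the assumptions}

\begin{prop}\label{prop:nec}
Let $\RR_1$ be closed and each $\RR_n$ be closed under permutations. Suppose that
$\stein(\RR\|\Ss)=\inf_{\omega\in\RR_1}D(\omega\|\tau)$ for every alternative
$\Ss_n=\{\tau^{\otimes n}\}$ with $\tau$ of full rank. Then Axiom~\ref{ax:type}
holds, with $\KK=\HH$.
\end{prop}

\begin{proof}
Let $\omega\in\RR_\infty$ and $\tau_t:=(1-t)\omega+t\id/d$ for $t\in(0,1)$. By
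Theorem~\ref{thm:asym}(a),
$\inf_{\omega'\in\RR_1}D(\omega'\|\tau_t)\le D(\omega\|\tau_t)\le-\log(1-t)$. Let
$t\to0$ and use Pinsker's inequality to get $\omega\in\RR_1$.
\end{proof}

Both examples below are classical, and $P$ is the uniform distribution on
$\{0,1\}$.

\begin{ex}[Noise stability cannot be deleted]\label{ex:noise}
Let $\RR_n=\{P^{\otimes n}\}$, and let $\Ss_n$ consist of $P^{\otimes n}$
conditioned on $x_1=0$. Then $D^\infty(P\|\Ss)=\infty$. But the alternative is
bounded by $2P^{\otimes n}$, so $\beta_\e\ge1-2\e$ and the Stein exponent is $0$.
\end{ex}

\begin{ex}[Symmetry cannot be deleted]\label{ex:sym}
Let $J_n$ be the point mass on the string $0101\ldots$ of length $n$. Take
$\tau(0)=1/3$ and
\[
\Ss_n:=\{\mathcal N_{\delta,\tau}^{\otimes n}(J_n):\delta\in[0,1]\},\qquad
\RR_1:=\{P\},\qquad\RR_n:=\{P^{\otimes n},\tfrac12(P^{\otimes n}+J_n)\}\quad(n\ge2).
\]
Axioms~\ref{ax:noise}, \ref{ax:pow} and~\ref{ax:type} hold, and so does the type
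condition~\eqref{eq:LamiIV}. A test with $\alpha(T)\le\e$ accepts $J_n\in\Ss_n$
with probability at least $1-2\e$. Hence $\stein(\RR\|\Ss)=0$.

Now consider the event that at least a fraction $5/12$ of the even positions carry
a $0$. It has probability at least $1/2-o(1)$ under every element of $\co\RR_n$.
By Hoeffding's inequality, its probability is exponentially small, uniformly over
$\co\Ss_n$. By~\eqref{eq:weak}, $D(\co\RR_n\|\co\Ss_n)$ grows linearly in $n$. So
neither~\eqref{eq:formula} nor the regularised relative entropy between the two
sets gives the Stein exponent.

The same argument applies to the singleton $\{\frac12(P^{\otimes n}+J_n)\}$. With
$H_n=\id-|\Psi\rangle\langle\Psi|$ for a purification $\Psi$, this singleton meets
every requirement of Definition~\ref{def:gap} except that
$\ell_n/\sqrt{\gamma_n}=n$.
\end{ex}

Two questions are left open. We do not know whether the $\sqrt{\log n}$ factor in
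Theorem~\ref{thm:main} can be removed, as it can in Theorem~\ref{thm:iid}. We also
do not settle the constrained de Finetti reduction for separable states that is
conjectured in~\cite{Lami}.

\end{document}
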